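\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lie}{\mathcal L}

\title[A short proof of exponential mixing]
{A Short Proof of Exponential Mixing for Nilmanifold Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodnik and Spatzier showed that ergodic automorphisms of compact nilmanifolds
mix H\"older functions exponentially fast, to every order. We give a short proof
of their theorem which needs neither the Green--Tao equidistribution theorem nor
the representation theory of nilpotent groups. It rests on a commutator identity
and on Fourier series on a torus, and it gives an explicit rate determined by the
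maximal toral factor.
\end{abstract}

\maketitle

\section{Introduction}

For an ergodic automorphism of a torus, exponential decay of correlations can be
read off from Fourier series. This was done by Lind \cite{Lind}, and correlations
of higher order were treated by P\`ene \cite{Pene} and Dolgopyat \cite{Dol}. For
ergodic automorphisms of nilmanifolds, mixing of all orders goes back to Parry
\cite{Parry69}, but an exponential rate came much later, in the work of Gorodnik
and Spatzier \cite{GS}. They derived it from the quantitative equidistribution
theorem of Green and Tao \cite{GT}. The purpose of this paper is to show that the
tools of the toral case, together with one commutator identity, are enough.

\subsection{Exponential mixing}
Throughout, $X=G/\Lambda$ is the quotient of a nontrivial connected, simply
connected nilpotent Lie group by a discrete cocompact subgroup, and $\mu$ is the
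$G$-invariant probability measure on $X$. An automorphism $\alpha$ of $G$ with
$\alpha(\Lambda)=\Lambda$ acts on $(X,\mu)$ and is called an {\em automorphism of
$X$}. On the maximal toral factor $G/[G,G]\Lambda\simeq\R^l/\Z^l$ it acts by a
matrix $A\in\mathrm{GL}_l(\Z)$. We choose any $\lambda\in(0,1)$ that exceeds the
moduli of all the eigenvalues of $A$ lying in the open unit disc.

Let $d$ be the distance on $X$ coming from a right-invariant Riemannian metric on
$G$. For $\theta\in(0,1]$, the H\"older space $C^\theta(X)$ carries the norm
$$
\|f\|_{C^\theta}=\|f\|_{C^0}+[f]_\theta,\qquad
[f]_\theta=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)^\theta}.
$$

The following is \cite[Th.~1.1]{GS}, with a value for the rate.

\begin{theorem}\label{th:mix}
Suppose that the automorphism $\alpha$ of $X$ is ergodic. Let $\theta\in(0,1]$ and
$\rho=\lambda^{\theta/(4l+5)}$. Then for $f_0,f_1\in C^\theta(X)$ and $n\ge0$,
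$$
\int_X f_0\cdot(f_1\circ\alpha^n)\,d\mu=\int_X f_0\,d\mu\int_X f_1\,d\mu
+O\left(\rho^n\|f_0\|_{C^\theta}\|f_1\|_{C^\theta}\right).
$$
\end{theorem}

The proof runs as follows. If a vector $v$ in the Lie algebra is contracted by
$D\alpha$, then $f_1\circ\alpha^n$ is almost invariant under the flow $\exp(tv)$
for an exponentially long time. We may therefore replace $f_0$ by its average
along this flow, and it suffices to know that the average is close to a constant
{\em in $L^2$}. No information about individual orbits is required. In Section
\ref{sec:mean} we prove the $L^2$ estimate for every Diophantine $v$. In Section
\ref{sec:mix} we find a contracted Diophantine vector and deduce the theorem.

A product of almost invariant functions is almost invariant, so the same argument
gives the multiple mixing theorem \cite[Th.~1.2]{GS}. We prove it in Section
\ref{sec:multiple} in the following form.

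\begin{theorem}\label{th:multiple}
Let $\alpha$, $\theta$ and $\rho$ be as in Theorem \ref{th:mix}. Then for $s\ge1$,
$f_0,\ldots,f_s\in C^\theta(X)$ and integers $n_0,\ldots,n_s$,
$$
\int_X\prod_{i=0}^s f_i\circ\alpha^{n_i}\,d\mu=\prod_{i=0}^s\int_X f_i\,d\mu
+O\left(s\,\rho^{\min_{i\ne j}|n_i-n_j|}\prod_{i=0}^s\|f_i\|_{C^\theta}\right).
$$
\end{theorem}

In both theorems the implied constant depends only on $X$, its metric, $\alpha$,
$\lambda$ and $\theta$.

\subsection{Earlier work}
The proof in \cite{GS} deduces equidistribution of boxes from the multiparameter
theorem of Green and Tao, treats an irreducible case by tessellating a fundamental
domain, and reaches the general case through invariant fibrations. Multiple mixing
requires a second such argument, on a power of $X$. B\'enard and Varj\'u
\cite{BV} found a much shorter reduction, which also covers $\Z^k$-actions, but it
too takes the Green--Tao theorem as its main input. Wang \cite{Wang} avoids that
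theorem by developing a theory of multiple fractional cohomological equations,
with estimates in partial Sobolev norms. Explicit rates, and rates independent of
$s$, were obtained there before the present paper. Wang's work is the closest to
ours in spirit, because it is also driven by an $L^2$ phenomenon: smooth functions
have little spectral mass near zero along Diophantine directions.

Our contribution is a direct proof of the one estimate that mixing requires,
Theorem \ref{th:mean}, and the short route from it to the results above. Besides
Fourier series, we quote only the basic structure theory of nilpotent Lie groups
and their lattices, and Kronecker's theorem on roots of unity.

The individual ideas have a history. Conjugating a nilflow by the penultimate term
of the lower central series is the device behind the results of L.~Green
\cite{Green} and Parry \cite{Parry70} on Lebesgue spectrum; see \cite{ARS} for a
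recent account. We use it quantitatively, as a form of mixing by shearing in the
manner of Marcus \cite{Marcus}. For nilflows this mechanism is described in
\cite{AFRU}. Polynomial equidistribution of Diophantine nilflows is known, even
pointwise, by deeper methods \cite{FF,GT}. Passing from averages along invariant
directions to mixing is the strategy of \cite{GS}, and it is carried out with a
single nilflow in an example in \cite[\S8]{Kim}. Inequality \eqref{eq:katz} is a
version of a lemma of Katznelson \cite{Katz}. Finally, an induction on the number
of factors like that of Section \ref{sec:multiple} appears in \cite{Wang}.

\subsection{Generalisations and limitations}
\begin{itemize}
\item Both theorems hold, with the same proof and the same $\rho$, for an
{\it affine map} $\sigma(x)=g_0\alpha(x)$ with $\alpha$ ergodic. One replaces
$D\alpha$ by $\mathrm{Ad}(g_0)D\alpha$, which induces the same matrix $A$.

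\item The rate $\rho$ does not depend on the nilpotency step, but we have not tried
to optimise it. We do not recover the results on {\it higher rank actions} in
\cite{BV} or the finer estimates for smooth functions in \cite{Wang}.
\end{itemize}

\section{Equidistribution of nilflows in the mean}\label{sec:mean}

We write $\Lie(H)$ for the Lie algebra of a group $H$. Let
$$
G=G_1\supset G_2\supset\cdots\supset G_r\supsetneq G_{r+1}=\{e\},
\qquad G_{j+1}=[G,G_j],
$$
be the lower central series. We use the following standard facts
\cite[Ch.~5]{CG}: the group $\Lambda\cap G_j$ is cocompact in $G_j$, its logarithm
spans $\Lie(G_j)$, and the image of $\Lambda$ in $G/G_j$ is discrete and
cocompact. Identify $G/G_2$ and its Lie algebra with $\R^l$ so that the image of
$\Lambda$ is $\Z^l$, and let $D\pi:\Lie(G)\to\R^l$ be the projection. Frequencies
$\xi,\chi$ will be row vectors, acting on column vectors by multiplication.

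Given $b>0$, we say that $v\in\Lie(G)$ is {\it $b$-Diophantine} if for some $c>0$,
\begin{equation}\label{eq:dioph}
|\xi\,D\pi(v)|\ge c\|\xi\|^{-b}\quad\hbox{for all $\xi\in\Z^l\setminus\{0\}$.}
\end{equation}

Each $w\in\Lie(G)$ defines a unitary operator $U_wf(x)=f(\exp(w)x)$ on $L^2(X)$.
Since the metric is right-invariant, $d(\exp(w)x,x)\le\|w\|$, so that
\begin{equation}\label{eq:holder}
\|U_wf-f\|_{C^0}\le\|w\|^\theta[f]_\theta .
\end{equation}
Hence the norm
$$
\|f\|_{2,\theta}:=\|f\|_2+\sup_{w\ne0}\frac{\|U_wf-f\|_2}{\|w\|^\theta}
$$
is at most $\|f\|_{C^\theta}$. In this section $f$ denotes a function for which
this norm is finite.

\begin{theorem}\label{th:mean}
Let $v\in\Lie(G)$ be $b$-Diophantine, and let $S_T=\frac1T\int_0^TU_{tv}\,dt$.
Then for $T\ge1$,
$$
\left\|S_Tf-\int_Xf\,d\mu\right\|_2\ll T^{-\theta/(2b+4)}\|f\|_{2,\theta},
$$
with an implied constant independent of $f$ and $T$.
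\end{theorem}

We first treat averages in central directions, and then reduce the theorem to that
case.

\subsection{Averages in central directions}
The group $Z=G_r$ is central. Identify $\Lie(Z)$ with $\R^q$ so that
$\log(Z\cap\Lambda)=\Z^q$. The torus $Z/(Z\cap\Lambda)$ acts on $X$, and Fourier
expansion along its orbits gives an orthogonal decomposition
$$
L^2(X)=\bigoplus_{\chi\in\Z^q}H_\chi,\qquad
H_\chi=\{h:\,U_zh=e^{2\pi i\chi z}h\hbox{ for all $z\in\Lie(Z)$}\}.
$$
The orthogonal projection $P$ onto $H_0$ commutes with every $U_w$. Therefore
neither $P$ nor $I-P$ increases the norm $\|\cdot\|_{2,\theta}$.

\begin{lemma}\label{l:central}
Suppose that $z_1,\ldots,z_m\in\Lie(Z)$ satisfy
$\max_j|\chi z_j|\gg\|\chi\|^{-b}$ for all $\chi\in\Z^q\setminus\{0\}$, and let
$$
B_T=\int_{[0,1]^m}U_{T(u_1z_1+\cdots+u_mz_m)}\,du .
$$
Then $\|B_Tf-Pf\|_2\ll T^{-\theta/(b+1)}\|f\|_{2,\theta}$ for $T\ge1$.
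\end{lemma}

\begin{proof}
Since $B_TP=P$, we may assume that $Pf=0$ and $\|f\|_{2,\theta}\le1$. Fix a smooth
compactly supported probability density $\phi$ on $\R^q$, and let
$K_\epsilon=\int\phi(z)U_{\epsilon z}\,dz$. Then
$\|f-K_\epsilon f\|_2\ll\epsilon^\theta$.

On $H_\chi$ with $\chi\ne0$, both $K_\epsilon$ and $B_T$ act by scalars. The first
scalar is $O((\epsilon\|\chi\|)^{-b})$, because the Fourier transform of $\phi$
decays rapidly. The second has modulus
$$
\prod_{j=1}^m\left|\int_0^1e^{2\pi iTu\chi z_j}\,du\right|
\le\frac1{T\max_j|\chi z_j|}\ll\frac{\|\chi\|^b}{T}.
$$
By orthogonality, $\|B_TK_\epsilon f\|_2\ll\epsilon^{-b}T^{-1}$. Hence
$\|B_Tf\|_2\ll\epsilon^\theta+\epsilon^{-b}T^{-1}$, and we take
$\epsilon=T^{-1/(b+1)}$.
\end{proof}

\subsection{Proof of equidistribution in general}
We prove Theorem \ref{th:mean} by induction on $r$. If $r=1$, then $Z=G$ and
$Pf=\int_Xf\,d\mu$, and the theorem follows from Lemma \ref{l:central} with $m=1$
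and $z_1=v$.

Let $r\ge2$. The function $Pf$ lives on the nilmanifold $G/Z\Lambda$, which has
step $r-1$ and the same maximal toral factor as $X$. The image of $v$ is still
$b$-Diophantine, and $\|Pf\|_{2,\theta}$ is unchanged if $\Lie(G/Z)$ is given the
quotient norm. So the inductive hypothesis applies to $Pf$, and it remains to treat
$f-Pf$. Thus we assume that $Pf=0$, whence $\int_Xf\,d\mu=0$, and that
$\|f\|_{2,\theta}\le1$. We shall show that
\begin{equation}\label{eq:decay}
|\langle U_{tv}f,f\rangle|\ll t^{-\theta/(b+2)}\quad\hbox{for $t>0$.}
\end{equation}
This implies the theorem, because $\theta/(b+2)<1$ and
$$
\|S_Tf\|_2^2=\frac1{T^2}\int_0^T\!\!\int_0^T\langle U_{(t-t')v}f,f\rangle\,dt\,dt'
\le\frac2T\int_0^T|\langle U_{tv}f,f\rangle|\,dt\ll T^{-\theta/(b+2)}.
$$

For $w\in\Lie(G_{r-1})$ and $y\in\Lie(G)$, the bracket $[w,y]$ lies in $\Lie(Z)$
and so is central. Hence $\mathrm{Ad}(\exp w)y=y+[w,y]$, and
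\begin{equation}\label{eq:comm}
\exp(w)\exp(y)\exp(-w)=\exp(y)\exp([w,y]).
\end{equation}

Choose $w_1,\ldots,w_m\in\log(\Lambda\cap G_{r-1})$ spanning $\Lie(G_{r-1})$. We
claim that the vectors $z_j=[w_j,v]$ satisfy the hypothesis of Lemma
\ref{l:central}. Since $[\Lie(G_{r-1}),\Lie(G_2)]=0$, there are $q\times l$
matrices $M_j$ such that $[w_j,y]=M_jD\pi(y)$. They have integer entries, because
\eqref{eq:comm} gives $\exp([w_j,y])\in Z\cap\Lambda$ for $y\in\log\Lambda$. Their
images together span $[\Lie(G_{r-1}),\Lie(G)]=\Lie(Z)$. So for every
$\chi\in\Z^q\setminus\{0\}$, some $\chi M_j$ is a nonzero integer vector. For this
$j$, condition \eqref{eq:dioph} gives
$$
|\chi z_j|=|\chi M_jD\pi(v)|\ge c\|\chi M_j\|^{-b}\gg\|\chi\|^{-b},
$$
as claimed.

The bound \eqref{eq:decay} is trivial for $t<1$. Let $t\ge1$ and
$\delta=t^{-1/(b+2)}$, and put $w=\delta(u_1w_1+\cdots+u_mw_m)$ with
$u\in[0,1]^m$. Then $\|U_wf-f\|_2\ll\delta^\theta$, while
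$U_{-w}U_{tv}U_w=U_{tv}U_{t[w,v]}$ by \eqref{eq:comm}. Therefore,
$$
\langle U_{tv}f,f\rangle=\langle U_{tv}U_wf,U_wf\rangle+O(\delta^\theta)
=\langle U_{tv}U_{t\delta(u_1z_1+\cdots+u_mz_m)}f,f\rangle+O(\delta^\theta).
$$
Integrating over $u$ and applying Lemma \ref{l:central}, we obtain
$$
|\langle U_{tv}f,f\rangle|\ll\|B_{t\delta}f\|_2+\delta^\theta
\ll(t\delta)^{-\theta/(b+1)}+\delta^\theta=2t^{-\theta/(b+2)}.
$$
This proves \eqref{eq:decay}, and with it Theorem \ref{th:mean}. \qed

\section{Mixing}\label{sec:mix}

From now on $\alpha$ is ergodic. Then no eigenvalue of $A$ is a root of unity.
Otherwise $\xi A^k=\xi$ for some $k\ge1$ and $\xi\in\Z^l\setminus\{0\}$, and
$\sum_{j=0}^{k-1}e^{2\pi i\xi A^jx}$ would be a nonconstant invariant function on
the toral factor. We combine this with Kronecker's theorem \cite[Th.~1.5.9]{BG}: if
all the roots of a monic integer polynomial have modulus one, then they are roots
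of unity.

\subsection{A contracted Diophantine direction}
We do not ask that the direction be an eigenvector. This is why no irreducibility
assumption is needed.

\begin{lemma}\label{l:vector}
There is a $2l$-Diophantine vector $v\in\Lie(G)$ such that
$\|(D\alpha)^nv\|\le\lambda^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $Q$ be the spectral projection of $A$ corresponding to the eigenvalues in the
open unit disc. It is a real polynomial in $A$. We first show that
\begin{equation}\label{eq:katz}
\|\xi Q\|\gg\|\xi\|^{1-l}\quad\hbox{for all $\xi\in\Z^l\setminus\{0\}$.}
\end{equation}
Let $V$ be the real span of $\xi,\xi A,\xi A^2,\ldots$, and let $k=\dim V$, so that
the first $k$ of these vectors form a basis. The matrix $A$ acts invertibly on $V$
and maps the lattice $V\cap\Z^l$ onto itself. Hence its characteristic polynomial
on $V$ is monic and integral, with constant term $\pm1$. If no root had modulus
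less than one, then all the roots would have modulus one, and Kronecker's theorem
would contradict ergodicity. Thus $Q$ acts on $V$ as a nonzero projection, and
$\dim V(I-Q)<k$.

Put $\eta=\xi-\xi Q$. The vectors $\eta A^j$ all lie in $V(I-Q)$, so
$\eta\wedge\eta A\wedge\cdots\wedge\eta A^{k-1}=0$. The corresponding product for
$\xi$ is nonzero and has integer coordinates. Since $\|\eta\|\ll\|\xi\|$,
multilinearity gives
$$
1\le\|\xi\wedge\cdots\wedge\xi A^{k-1}-\eta\wedge\cdots\wedge\eta A^{k-1}\|
\ll\|\xi-\eta\|\,\|\xi\|^{k-1}\le\|\xi Q\|\,\|\xi\|^{l-1},
$$
with a constant depending only on $A$. This is \eqref{eq:katz}.

By \eqref{eq:katz}, the points $u$ of the unit ball of $\R^l$ satisfying
$|\xi Qu|<c\|\xi\|^{-2l}$ form a set of volume $O(c\|\xi\|^{-l-1})$. The sum of
these volumes over $\xi\in\Z^l\setminus\{0\}$ is $O(c)$. So for small $c>0$ there
is a point $u$ with $|\xi Qu|\ge c\|\xi\|^{-2l}$ for all such $\xi$.

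Finally, let $W\subset\Lie(G)$ be the spectral subspace of $D\alpha$ corresponding
to the eigenvalues of modulus less than $\lambda$. The surjection $D\pi$
intertwines $D\alpha$ with $A$, so it maps $W$ onto the analogous subspace for $A$,
which is $Q\R^l$ by the choice of $\lambda$. Take $v\in W$ with $D\pi(v)=Qu$. Then
$v$ is $2l$-Diophantine and $\|(D\alpha)^nv\|\ll\lambda^n$. A small positive
multiple of $v$ has the required properties.
\end{proof}

\subsection{Proof of mixing}
Fix $v$ as in Lemma \ref{l:vector}, and recall that
$\rho=\lambda^{\theta/(4l+5)}$.

\begin{proposition}\label{p:main}
Let $n\ge0$, and let $h$ be a continuous function on $X$ such that
$$
\|h\|_{C^0}\le1\quad\hbox{and}\quad
\|U_{tv}h-h\|_{C^0}\le(t\lambda^n)^\theta\quad\hbox{for all $t\ge0$.}
$$
Then for every $f\in C^\theta(X)$,
$$
\int_Xfh\,d\mu=\int_Xf\,d\mu\int_Xh\,d\mu+O(\rho^n\|f\|_{C^\theta}),
$$
with an implied constant independent of $f$, $h$ and $n$.
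\end{proposition}

\begin{proof}
We may assume that $\|f\|_{C^\theta}\le1$. Let $T\ge1$. For $0\le t\le T$, the
invariance of $\mu$ gives
$$
\int_Xfh\,d\mu=\int_X(U_{tv}f)(U_{tv}h)\,d\mu
=\int_X(U_{tv}f)\,h\,d\mu+O\left((T\lambda^n)^\theta\right).
$$
Average over $t$, and apply the Cauchy--Schwarz inequality and Theorem
\ref{th:mean} with $b=2l$. The result is
$$
\int_Xfh\,d\mu=\int_Xf\,d\mu\int_Xh\,d\mu
+O\left(T^{-\theta/(4l+4)}+(T\lambda^n)^\theta\right).
$$
For $T=\lambda^{-n(4l+4)/(4l+5)}$, both error terms equal $\rho^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mix}]
We have $\alpha^n(\exp(tv)x)=\exp(t(D\alpha)^nv)\alpha^n(x)$. So by
\eqref{eq:holder} and Lemma \ref{l:vector}, every $f\in C^\theta(X)$ satisfies
\begin{equation}\label{eq:slow}
\|U_{tv}(f\circ\alpha^n)-f\circ\alpha^n\|_{C^0}\le(t\lambda^n)^\theta[f]_\theta
\quad\hbox{for $t,n\ge0$.}
\end{equation}
Normalise $f_1$ so that $\|f_1\|_{C^\theta}=1$, and apply Proposition \ref{p:main}
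to $f_0$ and $h=f_1\circ\alpha^n$.
\end{proof}

\section{Multiple mixing}\label{sec:multiple}

To obtain mixing of higher order, we use Proposition \ref{p:main} to remove one
factor at a time.

\begin{proof}[Proof of Theorem \ref{th:multiple}]
After reordering and normalising, we have $n_0\le\cdots\le n_s$ and
$\|f_i\|_{C^\theta}=1$ for all $i$. Set
$$
I_j=\int_X\prod_{i=j}^sf_i\circ\alpha^{n_i}\,d\mu\quad(0\le j\le s),\qquad
h_j=\prod_{i=j+1}^sf_i\circ\alpha^{n_i-n_j}\quad(0\le j<s).
$$
Since $\alpha$ preserves $\mu$, we have $I_j=\int_Xf_jh_j\,d\mu$ and
$I_{j+1}=\int_Xh_j\,d\mu$ for $j<s$. Clearly $\|h_j\|_{C^0}\le1$. Changing the
factors of $h_j$ one by one and using \eqref{eq:slow}, we get
$$
\|U_{tv}h_j-h_j\|_{C^0}\le(t\lambda^{n_{j+1}-n_j})^\theta
\sum_{i>j}\,[f_i]_\theta\prod_{k>j,\ k\ne i}\|f_k\|_{C^0}.
$$
The sum on the right is at most $\prod_{i>j}(\|f_i\|_{C^0}+[f_i]_\theta)=1$. Hence
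Proposition \ref{p:main} yields
$$
I_j=\left(\int_Xf_j\,d\mu\right)I_{j+1}+O(\rho^{n_{j+1}-n_j}),\qquad 0\le j<s.
$$
As $I_s=\int_Xf_s\,d\mu$ and $|\int_Xf_j\,d\mu|\le1$, it follows that
$$
I_0=\prod_{i=0}^s\int_Xf_i\,d\mu+O\left(\sum_{j=0}^{s-1}\rho^{n_{j+1}-n_j}\right),
$$
which implies the theorem.
\end{proof}

\end{document}
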